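\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sect}[1]{\vspace{4mm}\begin{center}{\bf #1}\end{center}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Exact Fourth Moments in the 2D Anderson Model\\
and the Fate of the Critical Disorder}

\vspace{6mm}
\begin{minipage}{135mm}
\quad The second moments of the Cauchy solution for the 2D Anderson model at the band center are known exactly. They have a threshold at disorder $W_c=2$, which has been interpreted as a phase transition. We obtain the third and fourth moments in closed form, for any distribution of site energies with a finite fourth moment. The threshold moves in the third order and disappears in the fourth, where every transverse mode grows exponentially for all $W>0$. We also disprove the inequality $\beta_{min}\ge2\gamma_{min}$, by which the threshold was carried over to the ordinary Lyapunov exponents.
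\end{minipage}
\end{center}

\sect{1. Introduction}

Kuzovkov et al.\ \cite{K} solved the equations for the second moments of the Cauchy solution in the 2D Anderson model and found a critical disorder, equal to $W_c=2$ at the band center. Their analysis was disputed by Marko\v s et al.\ \cite{M}. Suslov \cite{S1,S2} computed the second-moment exponents $\beta_s$ on a cylinder of circumference $L$ and showed that the smallest of them vanishes as $L\to\infty$ for $W<W_c$. He then used an inequality $\beta_{min}\ge2\gamma_{min}$, where $\gamma_{min}$ is the smallest positive Lyapunov exponent, to infer a transition from exponential to power-law localization. A recent preprint \cite{O} establishes pure point spectrum at every positive disorder for uniformly distributed site energies. That statement concerns the spectral type and does not by itself exclude power-law decay.

The argument for a transition has two premises. One is that the second moments are representative of the higher ones \cite{K,K2}, and the other is the inequality. To our knowledge, higher moments have been found for a single chain \cite{Mol}, but not in two dimensions, where the direct equations for the fourth moments form a four-body problem.

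We solve this problem at the band center and test both premises. Section 2 gives the generating functions of the third and fourth moments, Eqs.\,(9) and (14), which are the main result. In Sec.\,3 we extract the generalized Lyapunov exponents and prove that the fourth order has no critical disorder. Section 4 gives a counterexample to the inequality. Section 5 treats the stochastic wave equation, for which exact results were likewise confined to the second order. Conclusions are collected in Sec.\,6.

\sect{2. Third and fourth moments of the Cauchy solution}

We take the Anderson model at $E=0$ on a lattice of infinite width, with a point source on the left edge:
$$
\psi_{n+1,m}+\psi_{n-1,m}+\psi_{n,m+1}+\psi_{n,m-1}+V_{n,m}\psi_{n,m}=0,
\quad \psi_{0,m}=0,\quad \psi_{1,m}=\delta_{m,0}. \eqno(1)
$$
The $V_{n,m}$ are independent and identically distributed, with
$$
\av V=0,\quad \av{V^2}=W^2\equiv w>0,\quad \av{V^3}=\mu_3,\quad \av{V^4}=\mu_4<\infty .
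$$
Their fourth cumulant is $\kappa=\mu_4-3w^2$.

\medskip
{\bf 2.1. Light-cone form.} Put $\varphi_{n,m}=(-1)^{n-1}\psi_{n,m}$ for $n\ge1$ and $\varphi=0$ for $n\le0$. We look for $M_q=\av{\varphi^q}$. Label a site by $x=(a,b)$ with $a=n+m$, $b=n-m$, and call it even or odd according to the common parity of $a$ and $b$. Write $x^\pm=(a\pm1,b\pm1)$. Then (1) becomes
$$
\Box\varphi=V\varphi+\delta,\qquad
\Box f(x)=f(x^+)-f(a+1,b-1)-f(a-1,b+1)+f(x^-), \eqno(2)
$$
where $\delta$ is the unit source at the origin.

Let $y\prec x$ mean that both coordinates of $x-y$ are positive and odd. The operator $\Box$ is the product of a difference in $a$ and a difference in $b$, so its retarded Green function is the indicator of $0\prec x$. Iteration of (2) gives a finite sum over chains,
$$
\varphi(x)=\sum_{k\ge0}\ \sum_{0\prec y_1\prec\dots\prec y_k\prec x}V(y_1)\cdots V(y_k). \eqno(3)
$$
Thus $\varphi$ vanishes outside the quadrant $Q=\{a,b\ge1\}$. It depends only on the $V(a',b')$ with $a'<a$, $b'<b$, and has degree at most one in each of them. In particular, all averages below exist.

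We use the transform $\hat f=\sum z^n e^{-ipm}f_{n,m}$ for small $|z|$. It turns convolution $*$ into a product and $\Box$ into multiplication by
$$
D=z+z^{-1}-2\cos p .
$$
Let $G$ be the solution of (2) with $V$ replaced by the constant $w$. Then $G\ge0$ and $\hat G=1/(D-w)$.

\medskip
{\bf 2.2. The intensity is a sum of orthogonal terms.} For $x\in Q$, summation of (2) along a row and along a column gives
$$
\begin{aligned}
\rho(x)&\equiv\varphi(a+1,b-1)-\varphi(x^-)=\sum_{b'<b}V(a,b')\varphi(a,b'),\\
\sigma(x)&\equiv\varphi(a-1,b+1)-\varphi(x^-)=\sum_{a'<a}V(a',b)\varphi(a',b).
\end{aligned}\eqno(4)
$$
Moreover $\varphi(x^+)=\chi+V\varphi$, where $\chi=\varphi(x^-)+\rho+\sigma$ and omitted arguments are $x$. Squaring, we find for the intensity $I=\varphi^2$
$$
(\Box-w)I=\eta,\qquad
\eta=2\rho\sigma+2V\varphi\chi+(V^2-w)\varphi^2\quad\text{in }Q. \eqno(5)
$$
Outside $Q$ we have $\eta=\delta$, because $\varphi=1$ on the lines $a=1$ and $b=1$ in $Q$.

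The variable $\eta(a,b)$ depends only on the $V(a',b')$ with $a'\le a$, $b'\le b$. For $x\in Q$, its average over the row $a'=a$ alone vanishes. Indeed, $\varphi$ and $\sigma$ do not involve this row, $\rho$ is linear in it, and $V(x)$ enters neither $\rho$ nor $\chi$. By symmetry, the average over the column $b'=b$ vanishes too. Two distinct sites differ in $a$ or in $b$, so
$$
\av{\eta(x)\eta(y)}=0\qquad (x\ne y).
$$
Since $I=G*\eta$, we obtain $M_2=G$ and
$$
\av{I(x)I(x')}=\sum_yG(x-y)G(x'-y)h(y),\qquad h=\av{\eta^2}. \eqno(6)
$$
All correlations of the intensity are therefore determined by one function $h$.\footnote{The independence of $\psi_n$ and $V_n$ underlies all work on this problem \cite{K,S1,Mol}. Here it is used along both characteristics at once. Equation (5) is a lattice analogue of the It\^o formula for two-parameter martingales \cite{CW}.}

\medskip
{\bf 2.3. Third moment.} Fix $y\in Q\cup\{0\}$, and let $\av{\dots}_y$ be the average over all site energies outside the rectangle $a'\le a(y)$, $b'\le b(y)$. If $x\ge y$ in both coordinates, then
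$$
\av{\varphi(x)}_y=\begin{cases}\varphi(y^+),&x-y\text{ odd},\\ \varphi(y),&x-y\text{ even},\end{cases}
\qquad
\av{\varphi(x^+)\varphi(x)}_y=\varphi(y^+)\varphi(y). \eqno(7)
$$
For the first relation, note that only the chains in (3) lying inside the rectangle survive. Such a chain contributes to $\varphi(x)$ exactly when its length has parity opposite to that of $x$. For the second relation, a pair of chains survives only if their parts outside the rectangle coincide. If these parts were nonempty, the last points would coincide. This is impossible, because the last points have opposite parities.

Now fix the site energies with $a'<a$, $b'<b$. Then $\varphi(x)$ and $\varphi(x^-)$ are fixed, while $\rho$, $\sigma$ and $V(x)$ are independent with zero means. Introduce
$$
U(x)=\av{\varphi(x)^2\varphi(x^-)},\qquad Y(x)=\av{\varphi(x)^3\varphi(x^-)}.
$$
From (5) and $\varphi(x^+)=\chi+V\varphi$ we get
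$$
\begin{gathered}
\av{\eta\varphi}=0,\qquad \av{\eta\,\varphi(x^+)}=\delta+2wU+\mu_3M_3\equiv f,\\
\av{\eta\,\varphi(x^+)\varphi}=2wY+\mu_3M_4 .
\end{gathered}\eqno(8)
$$
Multiply $I=G*\eta$ by $\varphi(x)$ or by $\varphi(x^-)$ and average, using (7) and (8). This gives $M_3=G_o*f$ and $U=G_e*f$, where $G_o$ and $G_e$ are the restrictions of $G$ to odd and even sites. Their transforms are $D/(D^2-w^2)$ and $w/(D^2-w^2)$. Solving for $\hat f$, we obtain
$$
\hat M_2=\frac1{D-w},\qquad \hat M_3=\frac{D}{D^2-\mu_3D-3w^2}. \eqno(9)
$$
In the same way, multiplication by $\varphi(x)\varphi(x^-)$ gives $Y=G*(2wY+\mu_3M_4)$, that is,
$$
\hat Y=\frac{\mu_3\hat M_4}{D-3w}. \eqno(10)
$$

\medskip
{\bf 2.4. Fourth moment.} For any function $g$ put
$$
R_g(x)=w\sum_{b'<b}g(a,b'),\qquad C_g(x)=w\sum_{a'<a}g(a',b).
$$
Under the conditioning used for (8), the variances of $\rho$ and $\sigma$ are $R_I$ and $C_I$. Squaring (5) and averaging therefore gives
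$$
\begin{gathered}
h=\delta+\av{{\cal B}[I]}+4\mu_3Y,\\
{\cal B}[g]=4R_gC_g+4wg\,[g(x^-)+R_g+C_g]+(\mu_4-w^2)g^2 .
\end{gathered}\eqno(11)
$$
This holds at all sites, since ${\cal B}[I]$ and $Y$ vanish outside $Q$. The expression ${\cal B}[g](x)$ is a sum of products $g(x-u)g(x-v)$ with constant coefficients. Hence (6) implies $\av{{\cal B}[I]}={\cal B}[G]*h$.

To simplify ${\cal B}[G]$, apply the algebraic identities (4) and (5) to the constant potential $V\equiv w$. Then $\rho=R_G$ and $\sigma=C_G$, and
$$
\Box(G^2)=\delta+2R_GC_G+2wG\,[G(x^-)+R_G+C_G]+w^2G^2 .
$$
Comparison with (11) shows that
$$
{\cal B}[G]=2\,\Box(G^2)-2\delta+\kappa G^2 . \eqno(12)
$$
Let $\Pi$ be the transform of the pointwise square $G^2$. By (6), $\hat M_4=\Pi\hat h$. Equations (10)--(12) now close into a renewal equation,
$$
h=\delta+K*h,\qquad \hat K={\cal R}\,\Pi-2,\qquad
{\cal R}=2D+\kappa+\frac{4\mu_3^2}{D-3w}. \eqno(13)
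$$
Its solution is $\hat h=1/(3-{\cal R}\Pi)$, and so
$$
\boxed{\ \frac1{\hat M_4}=\frac3\Pi-2D-\kappa-\frac{4\mu_3^2}{D-3w}\ } \eqno(14)
$$

It remains to find $\Pi$. The transverse Fourier component of $G$ with momentum $k$ obeys $g_{n+1}+g_{n-1}=\alpha g_n$, with $g_0=0$, $g_1=1$ and $\alpha=w+2\cos k$. For two such sequences, the generating function of products of Chebyshev polynomials reads
$$
\sum_nz^ng_ng'_n=\frac{\sqrt{X(X-4)}}{X(X-4)+(\alpha+\alpha')^2-X\alpha\alpha'},
\qquad X=z+z^{-1}+2 .
$$
We take $X$ large and positive, and continue analytically afterwards. For $|p|\le\pi$ put
$$
c=\cos\frac p2\ge0,\qquad s=\sin\frac p2,\qquad r_\pm=\sqrt{X-(w\pm2c)^2},
$$
so that $D=X-4c^2$. With momenta $p/2\pm t$ for the two factors, we have
$$
\Pi=\int_0^{2\pi}\frac{dt}{2\pi}\frac{\sqrt{X(X-4)}}{N(t)},\quad
N=(X-4)[X-(w+2c\cos t)^2]+4Xs^2\sin^2t . \eqno(15)
$$
Equivalently, $N=(X-4)[r_+^2\cos^2\frac t2+r_-^2\sin^2\frac t2]+4D\sin^2t$. Substitute $\tau=\tan(t/2)$ and use
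$$
\frac1\pi\int_{-\infty}^\infty\frac{(1+\tau^2)\,d\tau}{A+B\tau^2+C\tau^4}
=\frac{A^{-1/2}+C^{-1/2}}{(B+2\sqrt{AC})^{1/2}} .
$$
The result is
$$
\Pi=\frac{\sqrt X\,(r_++r_-)}{r_+r_-\sqrt H},\qquad H=(X-4)(r_++r_-)^2+16D . \eqno(16)
$$
Equations (14) and (16) give the fourth moment at every site, for any strength of disorder. Equation (6) then gives the full correlator of intensities.\footnote{As a check, at $p=0$ these formulas give $\hat M_4=z+(2+\mu_4)z^2+(3+4\mu_4+\mu_4^2+18w^2+4\mu_3^2)z^3+\dots$, which is also found by iterating (1) directly.}

\sect{3. Generalized Lyapunov exponents\\ and the critical disorder}

Define the exponent of order $q$ and transverse momentum $p$ by
$$
\beta^{(q)}(p)=\limsup_{n\to\infty}\frac1n\ln\Big|\sum_me^{-ipm}\av{\psi_{n,m}^q}\Big| . \eqno(17)
$$
The radius of convergence of $\hat M_q$ is $\exp[-\beta^{(q)}(p)]$. We write $z=e^{-\beta}$, so that $X=4\cosh^2(\beta/2)$.

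\medskip
{\bf 3.1. The maximal exponent.} At $p=0$, partial fractions in (15) give
$$
\Pi=\frac1{4\sinh(\beta/2)}\sum_\pm\Big[\big(2\cosh\tfrac\beta2\pm w\big)^2-4\Big]^{-1/2}.
$$
This series has nonnegative coefficients. It converges for $\cosh(\beta/2)>1+w/2$, that is, for $\beta>2\beta^{(2)}(0)$, and tends to infinity at the endpoint. There $D=w^2+4w>3w$, and ${\cal R}\ge8w$ because $\kappa\ge-2w^2$.

The kernel $K$ is nonnegative by (10) and (11), and $\sum_mK_{n,m}>0$ for $n\ge2$. Thus $\hat K$ decreases from $\infty$ to $0$ as $\beta$ increases from $2\beta^{(2)}(0)$. The renewal theorem \cite{F} gives $\sum_m\av{\psi_{n,m}^4}\sim{\rm const}\cdot e^{\beta n}$, where $\beta=\beta^{(4)}(0)$ is the unique root in this range of
$$
\Big(2D+\kappa+\frac{4\mu_3^2}{D-3w}\Big)\sum_\pm\Big[\big(2\cosh\tfrac\beta2\pm w\big)^2-4\Big]^{-1/2}=12\sinh\tfrac\beta2 , \eqno(18)
$$
with $D=4\sinh^2(\beta/2)$. In particular, $\beta^{(4)}(0)>2\beta^{(2)}(0)$ for every distribution.

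Let $W\to0$ with the distribution of $V/W$ fixed, and put $\beta=\nu W$. Equation (18) tends to $(1-4/\nu^2)^{-1/2}+(1+4/\nu^2)^{-1/2}=3$. For $y=(1-16/\nu^4)^{1/2}$ this means $9y^2=2+2y$. Hence
$$
\beta^{(4)}(0)\sim\frac{6\,W}{(61-2\sqrt{19})^{1/4}}\approx2.231\,W,\qquad\text{while}\quad\beta^{(2)}(0)\sim W. \eqno(19)
$$

Equation (18) also governs wide cylinders. Let $T_n$ be the $n$-step transfer matrix for circumference $L$, and $\Lambda_L=\lim n^{-1}\ln\av{\|T_n\|^4}$. If $\mu_3\ge0$ or $L$ is even, then
$$
\beta^{(4)}(0)\le\Lambda_L\le\beta^{(4)}(0)+O(L^{-1}\ln L). \eqno(20)
$$
For the upper bound, take $n=\lfloor(L-1)/2\rfloor$. The light cone has not yet wrapped around, so $\av{\|T_n\|^4}\le{\rm const}\cdot L^6e^{\beta^{(4)}(0)n}$. The sequence $\av{\|T_n\|^4}$ is submultiplicative, which gives the bound.

For the lower bound, the solution on the cylinder is the sum of (3) over the sites $(n,m+jL)$, with $V$ extended periodically. If $\mu_3\ge0$, every monomial in its fourth power has nonnegative mean. Identification of sites cannot reduce this mean, since the total degree in each slice is at most four and $\mu_4\ge w^2$. The fourth moment on the cylinder is therefore at least $M_4$. For even $L$, the substitution $\psi\to(-1)^{n+m}\psi$ reverses the sign of $V$ and covers $\mu_3<0$.

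\medskip
{\bf 3.2. The minimal exponent.} The poles of (9) give
$$
\begin{gathered}
\cosh\beta^{(2)}(p)=\max\{1,\,|\cos p+w/2|\},\\
\cosh\beta^{(3)}(p)=\max\{1,\,|\cos p+D_+/2|,\,|\cos p+D_-/2|\},
\end{gathered}\eqno(21)
$$
where $2D_\pm=\mu_3\pm\sqrt{\mu_3^2+12w^2}$. The minimum of $\beta^{(2)}$ over $p$ is zero for $W\le2$ and equals $\cosh^{-1}(W^2/2-1)$ for $W>2$. This is exactly the $L\to\infty$ limit of $\beta_{min}$ in \cite{S1,S2}. The minimum of $\beta^{(3)}$ is zero if and only if $D_+-D_-\le4$, that is,
$$
\mu_3^2+12W^4\le16 .
$$
So the threshold has already moved in the third order, and it depends on the shape of the distribution.

In the fourth order there is no threshold. We shall prove that {\it for every distribution, every $W>0$ and every $p$,}
$$
\sinh\frac{\beta^{(4)}(p)}2\ \ge\ \min\Big\{\frac W2,\ \frac{W^3}8\Big\}. \eqno(22)
$$

Suppose that $\hat M_4$ is analytic in a disk $|z|<r\le1$. By (14), $\Pi=3\hat M_4/(1+{\cal R}\hat M_4)$ is meromorphic there, since ${\cal R}$ is rational in $z$. The map $z\mapsto X$ takes the disk conformally onto the exterior $\Omega$ of an ellipse with foci $0$ and $4$. It is enough to exhibit a branch point of $\Pi$, which $\Omega$ then cannot contain.

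{\it Case $s^2\le w/4$.} Take $X_0=(w+2c)^2$. Since $c\ge1-s^2$, the corresponding $\beta$ satisfies
$$
\sinh^2\frac\beta2=wc+\frac{w^2}4-s^2\ge w+\frac{w^2}4-(1+w)s^2\ge\frac{3w}4 .
$$
If $X_0\in\Omega$, then (16) holds along the real ray $X>X_0$. It gives $\Pi\sim{\rm const}\cdot(X-X_0)^{-1/2}$ with a nonzero constant, both for $c>0$ and for $c=0$. This contradicts meromorphy, and (22) follows.

{\it Case $s^2>w/4$.} Now $w<4$. Write $w=2(\omega+\omega^{-1})$ with $\omega=e^{i\vartheta}$, $0<\vartheta<\pi/2$, and take
$$
X_0=4+4s^2\omega^2,\qquad {\rm Im}\,X_0>0 .
$$
Suppose that $X_0\in\Omega$. Formula (16) for $\Pi^{-2}$ continues to the connected set $\Omega\cap\{{\rm Im}\,X>0\}$, where both $r_\pm$ lie in the open first quadrant. At $X_0$, direct substitution gives
$$
D=4s^2(1+\omega^2),\qquad r_\pm^2=-4(1+\omega^{-2})(1\pm c\omega)^2 .
$$
Both $r_+/r_-$ and $(1+c\omega)/(1-c\omega)$ have positive real parts, so they are equal. Hence $(r_++r_-)^2=-16(1+\omega^{-2})$, and $H(X_0)=0$.

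This zero is simple. Indeed, with $H_-=(X-4)(r_+-r_-)^2+16D$ one has
$$
HH_-=64X\,[D^2-w^2s^2(X-4)], \eqno(23)
$$
and the bracket is a real quadratic in $X$, whose nonreal roots are simple. Thus $\Pi^{-2}$ has a simple zero at $X_0$, which is impossible for meromorphic $\Pi$. At this point $\sinh(\beta/2)=\pm s\omega$, so
$$
\sinh\frac{{\rm Re}\,\beta}2\ge\Big|{\rm Re}\sinh\frac\beta2\Big|=\frac{|s|w}4\ge\frac{W^3}8 .
$$
This completes the proof of (22).

The meaning of $W_c=2$ is now clear. The mean intensity obeys the wave equation $\Box G=wG+\delta$, and $W_c$ is the disorder at which its last stable Fourier mode is lost. This property belongs to the second moment and is not shared by the fourth.

\sect{4. Relation to the ordinary Lyapunov exponents}

On a cylinder of odd circumference $L$, the exponents of \cite{S1,S2} are the positive roots of
$$
2(\cosh\beta_j-\cos p_j)=W^2\coth(\beta_jL/2),\qquad p_j=2\pi j/L . \eqno(24)
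$$
The inequality $\beta_{min}\ge2\gamma_{min}$ is derived there by identifying each mode with the averaged square of one term in the Lyapunov decomposition of $\psi$. However, a mode with $p_j\ne0$ sums to zero over the cross section, which an averaged square cannot do.

The inequality itself also fails. We show that {\it if $V=\pm W$ with equal probabilities and $L\ge3$ is odd, then as $W\to\infty$}
$$
2\gamma_{min}-\beta_{min}\ \ge\ \Big(\frac4{9L}-\frac{\pi^2}{L^2}\Big)\frac1{W^2}-O(W^{-3}). \eqno(25)
$$
{\it The right side is positive for $L\ge23$ and large $W$.} The idea is borrowed from directed polymers, where the gap between typical and average growth is controlled by the overlap of two replicas \cite{CSY}. In this section $\varepsilon=1/W\le1/4$, and constants may depend on $L$ but not on $n$.

The smallest root of (24) has $\cos p_j=-\cos(\pi/L)$. For large $W$ the hyperbolic cotangent equals $1+O(\varepsilon^{2L})$, whence
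$$
\beta_{min}=2\ln W-2\varepsilon^2\cos(\pi/L)+O(\varepsilon^4). \eqno(26)
$$

To estimate $\gamma_{min}$, let $\Delta$ be the transverse hopping matrix. Write the potential in slice $n$ as $WJ_n$, where $J_n$ is a diagonal matrix of signs. Define the symmetric matrices
$$
\Gamma_0=0,\qquad\Gamma_n=(WJ_n+\Delta-\Gamma_{n-1})^{-1}.
$$
By induction, $\|\Gamma_n\|\le1/(W-3)$. Every solution with $\psi_0=0$ obeys $\psi_n=-\Gamma_n\psi_{n+1}$. These solutions form an $L$-dimensional space, so the $L$-th largest singular value of $T_n$ is at least $\|\Gamma_n\cdots\Gamma_1\|^{-1}$. By definition, $\gamma_{min}$ is the mean logarithmic growth rate of this singular value.

Choose $u_0$ uniformly on the unit sphere, independently of $V$, and put
$$
v_n=WJ_n\Gamma_nu_{n-1},\qquad u_n=J_nv_n/|v_n| .
$$
For any fixed matrix $M$ we have $\av{\ln|Mu_0|}\ge\ln\|M\|-{\rm const}$. Therefore
$$
2\gamma_{min}\ge2\ln W-\overline{\ln|v|^2}. \eqno(27)
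$$
Here a bar denotes the expectation averaged over the first $n$ steps, with $n\to\infty$ along a subsequence on which the bounded averages used below converge.

Expansion of $v_n=[1+\varepsilon(\Delta-\Gamma_{n-1})J_n]^{-1}u_{n-1}$ gives, with $u=u_{n-1}$ and $J=J_n$,
$$
v_n=u-\varepsilon\Delta Ju+\varepsilon^2(W\Gamma_{n-1}Ju+\Delta J\Delta Ju)+O(\varepsilon^3).
$$
Both corrections have zero mean over $J$, since $\Delta$ has zero diagonal. From now on, $u^j$ denotes the $j$-th component of $u$ and $e_j$ the $j$-th basis vector. For a function $F$ smooth near the sphere, averaging over $J$ gives
$$
\av{F(v_n)}_J=F(u)+\frac{\varepsilon^2}2\sum_j(u^j)^2\,\frac{d^2}{dt^2}F\big(u+t(e_{j-1}+e_{j+1})\big)\Big|_{t=0}+O(\varepsilon^3). \eqno(28)
$$
Abbreviate $x_j=u^{j-1}$, $y_j=u^{j+1}$, and put
$$
A=\sum_j(u^j)^2(x_j^2+y_j^2),\qquad B=\sum_j(u^j)^2(x_j+y_j)^2 .
$$
Since $u_n=J_nu_{n-1}+O(\varepsilon)$, the cross terms in $B$ have mean $O(\varepsilon)$. Thus $\overline A=\overline B+O(\varepsilon)$.

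Taking $F=\ln|v|^2$ in (28), we find
$$
\overline{\ln|v|^2}=2\varepsilon^2(1-\overline B)+O(\varepsilon^3). \eqno(29)
$$
Next take $F=P(v)=\sum_j(v^j)^4/|v|^4$. It satisfies $1/L\le P\le1$ and $P(v_n)=P(u_n)$. The coefficient of $\varepsilon^2$ in (28) is
$$
6A-16\sum_j(u^j)^2(x_j+y_j)(x_j^3+y_j^3)+(12B-4)P\ \le\ 6A+12B-\frac4L .
$$
The increments of $P(u_n)$ telescope, so their long-run average is zero. Hence $18\overline B\ge4/L-O(\varepsilon)$. Substitution into (29) and (27) yields
$$
2\gamma_{min}\ge2\ln W-2\varepsilon^2+\frac{4\varepsilon^2}{9L}-O(\varepsilon^3).
$$
Together with (26) and $2\cos(\pi/L)\ge2-\pi^2/L^2$, this proves (25).

\sect{5. The stochastic wave equation}

Equation (2) has the continuum counterpart $\partial_t^2u=\partial_x^2u+\lambda u\xi$, where $\xi$ is space-time white noise in the It\^o sense and $\lambda>0$. Chen and Dalang \cite{CD} found its second moment exactly. Chen, Guo and Song \cite{CGS} showed that the exponent of order $q$ is comparable to $q^{3/2}$. The third and fourth moments can again be found exactly, here by a counting argument.

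Take $u(0,x)=0$ and $\partial_tu(0,x)=\delta(x)$. For $|x|<t$, the quantity $2u$ is the sum over $k$ of $(\lambda/2)^k$ times the Wiener integral over causal chains of $k$ points. The points lie in a rectangle in light-cone coordinates, of area $(t^2-x^2)/2$. Put $\theta=\lambda^2(t^2-x^2)/8$. The $k$-th term has variance $\theta^k/(k!)^2$, so the series converges in every $L^q$ by hypercontractivity, and the Wick rule applies \cite{J}.

Each contraction is a point labelled by a pair of the $q$ factors. The points belonging to one factor must form a chain, so spacelike separated points must carry disjoint labels. The two light-cone orders of $k$ points define a permutation, whose inversions are the spacelike pairs. Each permutation occupies the same volume. Therefore
$$
\av{(2u)^q}=\sum_{k\ge0}c_k^{(q)}\frac{\theta^k}{(k!)^2},
$$
where $c_k^{(q)}$ counts the permutations of length $k$ with an admissible labelling, each as many times as it has such labellings.

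For $q=3$ no two labels are disjoint, so $c_k^{(3)}=3^k$. For $q=4$, the two points of an inversion carry complementary labels. The graph of inversions must then be bipartite, which means that the permutation has no decreasing subsequence of length three. Such permutations are counted by the Catalan numbers \cite{SS}. The connected components of the graph are the indecomposable blocks of the permutation, so these have generating function $(1-\sqrt{1-4y})/2$. Each block has six labellings, and
$$
\sum_kc_k^{(4)}y^k=\frac1{3\sqrt{1-4y}-2}. \eqno(30)
$$
The nearest singularity is a simple pole at $y=5/36$. A sequence $c_k\sim{\rm const}\cdot g^k$ produces growth $\exp[(2+o(1))\sqrt{g\theta}\,]$. Hence, for fixed $x$,
$$
\lim_{t\to\infty}\frac{\ln\av{u^3}}t=\lambda\sqrt{\frac32},\qquad
\lim_{t\to\infty}\frac{\ln\av{u^4}}t=\frac{6\lambda}{\sqrt{10}}, \eqno(31)
$$
to be compared with the known value $\lambda/\sqrt2$ for the second moment. The ratio $6/\sqrt5$ of the fourth exponent to the second differs from that in (19). The chains (3) alternate between two sublattices, a constraint which the scalar equation does not have.

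\sect{6. Conclusion}

For the 2D Anderson model at the band center we have established the following.

(a) The exact solvability of the moments extends from the second order to the third and fourth. For a point source, the generating functions are given by (9), (14) and (16).

(b) The maximal exponent of the fourth order is the root of (18) at any disorder. It is also the limit of the corresponding exponents on wide cylinders, in the sense of (20).

(c) At infinite width, a transverse mode without exponential growth exists for $W\le2$ in the second order, for $\mu_3^2+12W^4\le16$ in the third, and for no $W>0$ in the fourth.

(d) The inequality $\beta_{min}\ge2\gamma_{min}$ is not valid in general. It fails for strong binary disorder on every cylinder of odd circumference $L\ge23$. The argument of \cite{S1,S2} for a transition of the Kosterlitz--Thouless type therefore does not establish one.

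(e) These results do not prove exponential localization at weak disorder. The bound (22) concerns moments rather than $\gamma_{min}$, and the counterexample (25) lies at strong disorder. The exact solution uses the factorization of $\Box$, which is special to $E=0$.

\end{document}
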